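\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{proposition}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\title{Quadratic points on bielliptic modular curves without sieving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Najman and Vukorepa \cite{NV} described the quadratic points on the bielliptic curves $X_0(n)$ for $n=60,62,69,79,83,89,92,94,95,101,119$ and $131$. For eight of these levels their proof is a computer calculation on a canonical model, using symmetric Chabauty and the Mordell--Weil sieve.

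We give a proof for all twelve levels that can be checked by hand from standard published data on Mordell--Weil groups. The main method attaches to a quadratic point a function of degree at most $12$ or $16$ which equals $1$ at the fixed points of the bielliptic involution and at some cusps, and is therefore constant. A second method, used for four levels, compares the images of the point under degeneracy maps.
\end{abstract}

\maketitle

\section{Introduction}

To know which cyclic isogenies elliptic curves can have over number fields of a given degree, one has to know the points of that degree on the curves $X_0(n)$. The rational points were found by Mazur \cite{Mazur78} and Kenku (see \cite{Kenku}). Quadratic points have mostly been studied one level at a time. Bruin and Najman \cite{BN} treated the hyperelliptic curves with Jacobian of rank $0$, and Ozman and Siksek \cite{OS} and Box \cite{Box} the other curves of genus between $2$ and $5$.

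The bielliptic curves $X_0(n)$ were listed by Bars \cite{Bars}. Twelve of them are not covered by the papers above. They appear in Table~\ref{tab:levels}, with their genus $g$ and an Atkin--Lehner involution $w$ for which $X_0(n)/w$ is an elliptic curve. A quadratic point is called \emph{exceptional} if its image on $X_0(n)/w$ is not rational.

\begin{table}[h]
\begin{tabular}{|c|c|c||c|c|c||c|c|c|}
\hline
$n$&$g$&$w$&$n$&$g$&$w$&$n$&$g$&$w$\\
\hline
60&7&$w_{15}$&83&7&$w_{83}$&95&9&$w_{95}$\\
62&7&$w_{31}$&89&7&$w_{89}$&101&8&$w_{101}$\\
69&7&$w_{23}$&92&10&$w_{23}$&119&11&$w_{119}$\\
79&6&$w_{79}$&94&11&$w_{47}$&131&11&$w_{131}$\\
\hline
\end{tabular}
\caption{The twelve levels}\label{tab:levels}
\end{table}

Answering a question of Mazur, Najman and Vukorepa \cite{NV} proved that the five curves of prime level have no exceptional points, and determined the quadratic points at the seven composite levels, all of which are CM points. For eight levels they compute models of $X_0(n)$ and run a sieve together with a symmetric Chabauty criterion. For the other four they combine the tables of \cite{BN} with Momose's theorem on $X_0^+(N)$ \cite{Momose} and computed data on CM points. Both methods were developed further in \cite{AKMNOV,NN}.

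In this paper we reprove their classification, stated as Theorems~\ref{thm:A} and~\ref{thm:B}. We need no model of any of the twelve curves, no Chabauty argument, no sieve, and no earlier classification of quadratic points. The Mordell--Weil groups that we quote are collected in Section~\ref{sec:MW}. Some of them come from published tables, but no further machine computation is required.

The main method, described in Section~\ref{sec:method}, deals with $n\in\{79,83,89,94,95,101,119,131\}$. Let $D$ be the sum of a quadratic point and its conjugate. For $\ell=2$ or $3$, the divisor $(T_\ell-\ell-1)(D-wD)$ is the divisor of a function $f$ of degree at most $4(\ell+1)$. Producing a function in this way is an idea of Derickx, Kamienny, Stein and Stoll \cite[Propositions 2.3, 2.4 and 7.1]{DKSS}. It was extended by Derickx and Najman \cite{DN}, and by Derickx and Stoll \cite{DS}, who also obtain conditional results on $X_0(p)$ for large $p$. There the function is constant because its degree is below the gonality. This cannot work for our curves, whose gonality is at most $4$. Our observation is that $f$ takes the value $1$ at all $2g-2$ fixed points of $w$, and also at cusps. These points outnumber its degree except when $n=79$, where a variant of the count works. Evaluating functions at the fixed points of an involution is itself classical, being one proof of the Castelnuovo--Severi inequality for double covers; see also \cite{Orlic} for functions with divisor $Z-wZ$ in gonality bounds.

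The second method, in Section~\ref{sec:down}, deals with $n\in\{60,62,69,92\}$. Passing to a lower level is the ``going down'' idea of \cite{NV}. We avoid listing points at the lower level by comparing the images of a point under the different degeneracy maps. For $n\neq60$ this uses the Shimura cover and the twelfth power of the isogeny character, both taken from Mazur \cite{Mazur77,Mazur78}.

\section{$\Q$-curves and degeneracy maps}

Throughout, $K$ is a quadratic field with non-trivial automorphism $\sigma$. A \emph{quadratic point} is a point $P\in X_0(n)(K)\setminus X_0(n)(\Q)$, and we always write
\[
D=P+P^\sigma .
\]
At our twelve levels every cusp is rational, and there are no other rational points \cite{Mazur78,Kenku}. So the quadratic points are exactly the non-cuspidal points over quadratic fields.

Such a point is represented by an elliptic curve $E/K$ with a $K$-rational cyclic subgroup $C_n$ of order $n$ \cite[VI.3.2]{DR}. For $d\mid n$ let $C_d\subseteq C_n$ be the subgroup of order $d$. If $P^\sigma=w_dP$, then $E^\sigma$ is $d$-isogenous to $E$, so $E$ is a $\Q$-curve, and $D$ is the fibre over a rational point of $X_0(n)/w_d$. We let $w_1$ be the identity. Isomorphisms and divisors are over $\Qbar$ unless stated otherwise, and a tilde denotes reduction modulo the prime under discussion.

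Let $N=mp$, with $p$ a prime not dividing $m$. For $d\mid m$ there is a degeneracy map
\[
\pi_d:X_0(N)\to X_0(p),\qquad (E,C_N)\mapsto(E/C_d,\,C_{dp}/C_d).
\]
These maps are defined over $\Q$, commute with $w_p$ and agree with one another on the cusps. Also $\pi_1w_m=\pi_m$.

\begin{lem}\label{lem:nonCM}
Let $Q=(E,C_N)$ be a point of $X_0(N)$ such that $E$ does not have CM.
\begin{itemize}
\item[a)] The curves $E/C_d$, for $d\mid N$, are pairwise non-isomorphic.
\item[b)] The point $Q$ is determined by $\pi_1Q$ and $\pi_mQ$.
\end{itemize}
\end{lem}

\begin{proof}
For a cyclic subgroup $S\subset E$, the group $\operatorname{Hom}(E,E/S)\simeq\Z$ is generated by the quotient map. Hence $S$ is determined by the isomorphism class of $E/S$. This gives a). For b), the point $\pi_1Q$ determines $(E,C_p)$, and $\pi_mQ$ then determines $C_m$.
\end{proof}

\section{The Mordell--Weil groups}\label{sec:MW}

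We quote the following results. On $X_0(p)$, for $p$ prime, let $\delta$ be the cuspidal divisor $(\infty)-(0)$.

\begin{thm}[Mazur \cite{Mazur77}]\label{thm:mazur}
Let $p\in\{23,31,79,83,89,101,131\}$. The group of rational points of $J^-=J_0(p)/(1+w_p)J_0(p)$ is generated by the image of $\delta$, and its order is the numerator of $(p-1)/12$.
\end{thm}

Theorem (4) of \cite{Mazur77} states this for the Eisenstein quotient, which equals $J^-$ for these $p$ by the table in the introduction of \cite{Mazur77}. (For $p\ne89$ the variety $J^-$ is simple. For $p=89$ its two factors are Eisenstein, at $2$ and at $11$.) For $p=23$ and $31$ the curve $X_0(p)$ has genus $2$ and hyperelliptic involution $w_p$. So $J^-=J_0(p)$, and $J_0(p)(\Q)$ has order $11$ and $5$ respectively.

\begin{thm}[{\cite[Theorem 3.1]{DEHMZ}}]\label{thm:rank0}
The group $J_0(n)(\Q)$ is finite for $n\in\{94,95,119\}$.
\end{thm}

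We also need the number of rational points on seven elliptic quotients.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$n$&30&62&69&92&94&95&119\\
\hline
$w$&$w_5$&$w_{31}$&$w_{23}$&$w_{23}$&$w_{47}$&$w_{95}$&$w_{119}$\\
$X_0(n)/w$&30a1&62a1&69a1&92a1&94a1&in 19a&in 17a\\
rational points&6&4&2&3&2&$\le3$&$\le4$\\
cusps (all rational)&4&2&2&3&2&2&2\\
\hline
\end{tabular}
\caption{Elliptic quotients, with Cremona labels}\label{tab:ell}
\end{table}

The first five are strong Weil curves of modular degree $2$; see \cite{Cremona,Gonzalez}. For the last two, the only isogeny class of conductor dividing $n$ is the one shown. The numbers of points are from \cite[Table 1]{Cremona}.

\section{Results for $n\in\{60,62,69,92\}$}\label{sec:down}

\begin{thm}\label{thm:A}
Let $P=(E,C_n)\in X_0(n)(K)$ be a quadratic point.
\begin{itemize}
\item[a)] The case $n=60$ does not occur.
\item[b)] If $n=62$, then $K=\Q(\sqrt{-3})$ and $j(E)\in\{0,54000\}$.
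\item[c)] If $n=69$, then $K=\Q(\sqrt{-11})$ and $j(E)=-2^{15}$.
\item[d)] If $n=92$, then $K=\Q(\sqrt{-7})$ and $j(E)\in\{-3375,16581375\}$.
\end{itemize}
\end{thm}

We first prove this when $E$ has CM, and then show that there are no other points. Note that when $4\mid n$, all the $2$-torsion of $E/C_2$ is $K$-rational, because $E[2]/C_2$ and $C_4/C_2$ are distinct $K$-rational subgroups of order $2$.

\subsection{CM points}

Suppose that $E$ has CM by an order in the field $F$. We use two standard facts; see \cite{Cox,Sutherland}. First, the class number of the order is $[\Q(j(E)):\Q]=[F(j(E)):F]$. Second, an isogeny of prime degree $r$ from $E$ is \emph{horizontal}, with kernel $E[\mathfrak r]$ for an invertible ideal $\mathfrak r$ of norm $r$, or it \emph{descends} or \emph{ascends}, multiplying or dividing the discriminant by $r^2$. If $r$ divides the conductor, then one $r$-isogeny ascends and the others descend.

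The absolute values of the discriminants of class number $1$ and $2$ are, respectively (see \cite{DL}),
\begin{gather*}
3,4,7,8,11,12,16,19,27,28,43,67,163;\\
15,20,24,32,35,36,40,48,51,52,60,64,72,75,88,91,99,100,\\
112,115,123,147,148,187,232,235,267,403,427.
\end{gather*}

Suppose $K\neq F$. If $r$ splits in $F$, then $\Gal(\Qbar/K)$ interchanges $E[\mathfrak r]$ and $E[\bar{\mathfrak r}]$. So a $K$-rational $r$-isogeny must descend whenever $r$ does not divide the discriminant. Dividing successively by $C_r$ for all such $r\mid n$, we reach a curve over $K$ whose discriminant is divisible by every prime factor of $n$. By the lists, $n=60$ and $F=\Q(\sqrt{-15})$. Then $E/C_2$ has discriminant $-15$ or $-60$, and its three $2$-isogenies are $K$-rational. In the first case two of them are horizontal with $2$ split. In the second case two of them lead to discriminant $-240$. Both cases are impossible.

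So $K=F$, and all the curves $E/C_d$ have orders of class number $1$. If a prime $r\mid n$ is inert in $F$, then $E\to E/C_r$ is not horizontal, so $r$ divides the conductor of such an order. By the first list, $r=2$ and the two discriminants are $-3$ and $-12$.

For even $n$ this leaves the fields of discriminant $-3,-4,-7,-8$. Among these, $31$ is non-inert only for $-3$, and $23$ only for $-7$, while in each of them $3$ or $5$ is inert. For $n=69$, the prime $3$ is non-inert only for $-3,-8,-11$, and among these $23$ is non-inert only for $-11$. Hence $n\ne60$, and the discriminant of $E$ is $-3$ or $-12$ for $n=62$, is $-11$ for $n=69$, and is $-7$ or $-28$ for $n=92$. These give the $j$-invariants in the theorem.

\subsection{Quadratic points on $X_0(60)$}

\begin{lem}\label{lem:five}
Let $Q\in X_0(5)(K)$ be represented by a curve $A/K$ with $j(A)\neq1728$ and $A[2]\subseteq A(K)$. Then $Q^\sigma=Q$ or $Q^\sigma=w_5Q$.
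\end{lem}

\begin{proof}
The classical coordinate $t$ on $X_0(5)$ satisfies $t\circ w_5=125/t$ and
\[
j=\frac{(t^2+10t+5)^3}{t},\qquad j-1728=\frac{(t^2+22t+125)(t^2+4t-1)^2}{t}.
\]
The discriminant $\Delta$ of $A$ is a square in $K$, and hence so is $j(A)-1728=c_6^2/\Delta$. Thus $t(Q)$ is the first coordinate of a $K$-point $U$ on
\[
y^2=t(t^2+22t+125).
\]
Putting $t=x-7$ gives $y^2=x^3+x^2-36x-140$. This is the curve 20a3, which has two rational points \cite{Cremona}. So $U+U^\sigma$ is $O$ or $(0,0)$. Negation fixes $t$, and translation by $(0,0)$ sends $t$ to $125/t$. Therefore $t(Q)^\sigma$ is $t(Q)$ or $125/t(Q)$.
\end{proof}

Let $P$ be a non-CM quadratic point on $X_0(60)$, and put $Q_0=(E/C_2,C_{30}/C_2)\in X_0(15)(K)$. The lemma applies to both images of $Q_0$ in $X_0(5)$, so
\[
\pi_1Q_0^\sigma=w_a\pi_1Q_0,\qquad \pi_3Q_0^\sigma=w_b\pi_3Q_0,\qquad a,b\in\{1,5\}.
\]
The curves underlying the two left-hand sides are $3$-isogenous. Those on the right are $E/C_{2a}$ and $E/C_{6b}$, which are $15$-isogenous if $a\ne b$. A non-CM curve has no endomorphism of degree $45$, so $a=b$. By Lemma~\ref{lem:nonCM} b), $Q_0^\sigma=w_aQ_0$.

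The fibre of $X_0(30)\to X_0(15)$ over $Q_0$ consists of three $K$-points. The involution $Q\mapsto w_aQ^\sigma$ permutes them, so it fixes one of them, say $Q$. Then $Q$ has rational image on $X_0(30)/w_5$, and so do all the points $w_dQ$ for $d\mid30$. These eight points are distinct by Lemma~\ref{lem:nonCM} a), so they give four non-cuspidal rational points. (Orbits are counted in the same way in \cite{NN}.) By Table~\ref{tab:ell} there are only two. This proves Theorem~\ref{thm:A} a).

\subsection{Quadratic points on $X_0(n)$ for $n\in\{62,69,92\}$}

Write $n=mp$ with $(m,p)=(2,31)$, $(3,23)$ or $(4,23)$. We reduce modulo $\ell$, where $\ell=3$ if $p=31$ and $\ell=7$ if $p=23$.

The quotient of $X_1(p)$ by the diamond operators $\langle a\rangle$ with $a^{12}=1$ is a cyclic \'etale cover of $X_0(p)$ over $\Z[1/p]$, the \emph{Shimura cover} \cite[II.2]{Mazur77}. Embed its Galois group in $\F_p^\times$ by $\langle a\rangle\mapsto a^{12}$. By Artin reciprocity for unramified covers of curves over finite fields \cite[Chapter VI]{Serre}, sending a closed point to its Frobenius element defines a homomorphism
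\[
\theta:\operatorname{Pic}\bigl(X_0(p)_{\F_\ell}\bigr)\to\F_p^\times .
\]
If a closed point $x$ is represented over its residue field by $(A,C_p)$, and Frobenius acts on $C_p$ as $\lambda$, then $\theta(x)=\lambda^{12}$. The Tate curve gives $\theta(0)=1$ and $\theta(\infty)=\ell^{12}$. For a $\Q$-rational divisor $Z$ we write $\theta(Z)$ for $\theta(\widetilde Z)$.

\begin{lem}\label{lem:theta}
\begin{itemize}
\item[a)] Two $\Q$-rational divisors on $X_0(p)$ with the same degree and the same value of $\theta$ are linearly equivalent.
\item[b)] The divisors $D_d=(\pi_d)_*D$, for $d\mid m$, are linearly equivalent.
\end{itemize}
\end{lem}

\begin{proof}
The group $J_0(p)(\Q)$ has prime order, and $\theta(\delta)=\ell^{12}\ne1$, as $3^{12}\equiv8\pmod{31}$ and $7^{12}\equiv16\pmod{23}$. So $\theta$ is injective on this group, which is a).

Let $x$ be a closed point of $X_0(n)_{\F_\ell}$. If $x$ is a cusp, then $\pi_dx$ does not depend on $d$. Otherwise $\theta((\pi_d)_*x)$ does not depend on $d$, since an isogeny of degree prime to $p$ preserves the action of Frobenius on $C_p$. So b) follows from a).
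\end{proof}

\begin{lem}\label{lem:ss}
Let $n=62$ or $69$, and let $x\in X_0(n)(\overline{\F}_\ell)$ be a non-cuspidal point whose Frobenius conjugate $x^{(\ell)}$ is $x$ or $w_mx$. Then $x$ is supersingular.
\end{lem}

\begin{proof}
Write $x=(A,C_n)$. If $x^{(\ell)}=x$, Frobenius gives an endomorphism $\gamma:A\to A^{(\ell)}\simeq A$ of degree $\ell$ preserving $C_m$ and $C_p$. Its characteristic polynomial $X^2-aX+\ell$ has a root modulo $m$. So $a$ is even if $m=2$, and $3\nmid a$ if $m=3$.

If $x^{(\ell)}=w_mx$, let $\gamma$ be the composite $A\to A^{(\ell)}\simeq A/C_m\to A$, whose last map is dual to the quotient map. It has degree $m\ell$, preserves $C_p$, sends $A[m]$ into $C_m$ and kills $C_m$. So its trace $a$ is divisible by $m$.

In both cases $a^2-4\deg\gamma$ is negative, and it is a square modulo $p$ because $\gamma$ preserves $C_p$. For $a\neq0$ its possible values are as follows.
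\[
\begin{array}{c|c|c}
n&x^{(\ell)}=x&x^{(\ell)}=w_mx\\ \hline
62&-8&-20,\,-8\\
69&-27,\,-24,\,-12,\,-3&-75,\,-48,\,-3
\end{array}
\]
None of them is a square modulo $p$: the numbers $2,5$ are squares modulo $31$, the numbers $2,3$ are squares modulo $23$, and $-1$ is a square modulo neither. So $a=0$ and $\gamma^2=-\deg\gamma$. Since $\gamma$ is inseparable, multiplication by $\ell$ is purely inseparable.
\end{proof}

Now let $P$ be a non-CM quadratic point. We claim that $D_1$ is a canonical divisor.

Suppose not. As $X_0(p)$ has genus $2$, the divisor $D_1$ is then the only effective divisor in its class, so all the $D_d$ equal $D_1$. The points $\pi_dP$ are distinct by Lemma~\ref{lem:nonCM} a), and they all lie in $D_1$, which has degree $2$. Hence $m\neq4$ and $\pi_mP=\pi_1P^\sigma$. So $P^\sigma$ and $w_mP$ have the same images under $\pi_1$ and $\pi_m$, and $P^\sigma=w_mP$ by Lemma~\ref{lem:nonCM} b).

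Thus $\widetilde D=x+w_mx$ for some $x\in X_0(n)(\overline{\F}_\ell)$. This divisor is $\F_\ell$-rational, so $x$ is a cusp or is supersingular by Lemma~\ref{lem:ss}. If $x$ is a cusp, then $\theta(D_1)=\theta(2c)$ for a cusp $c$ of $X_0(p)$. So $D_1\sim2c$ and hence $D_1=2c$, which is absurd.

Suppose $x$ is supersingular. Whether $x$ has degree $1$ or $2$ over $\F_\ell$, the value $\theta(D_1)$ is the twelfth power of the eigenvalue of the $\ell^2$-power Frobenius on $C_p$. On a supersingular curve this Frobenius is $\ell$ times an automorphism, and the order of an automorphism divides $12$. So $\theta(D_1)=\ell^{12}$ and $D_1\sim(0)+(\infty)$, which is canonical. This contradiction proves the claim.

Therefore $D_1$ and $D_m$ are both fibres of the hyperelliptic map, that is, $\pi_dP^\sigma=w_p\pi_dP$ for $d=1,m$. By Lemma~\ref{lem:nonCM} b), $P^\sigma=w_pP$. So $P$ gives a non-cuspidal non-CM rational point on $X_0(n)/w_p$. For $n=69$ and $92$ there is none, by Table~\ref{tab:ell}.

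For $n=62$ there are two non-cuspidal rational points, and we check that both are CM points. Take $A/\Q$ with CM by $\Z[\sqrt{-3}]$. Let $S=A[(2,1+\sqrt{-3})]$ be the kernel of its ascending $2$-isogeny, and let $\alpha=2+3\sqrt{-3}$, of norm $31$. The point $Q=(A,S+A[\alpha])$ is defined over $\Q(\sqrt{-3})$, and its conjugate is $(A,S+A[\bar\alpha])=w_{31}Q$. So $Q$ and $w_2Q$ have rational images on $X_0(62)/w_{31}$. These images are distinct, since $Q$ and $w_{31}Q$ have $j=54000$ while $w_2Q$ has $j=0$. This completes the proof of Theorem~\ref{thm:A}.\qed

\section{The fixed point method}\label{sec:method}

From now on $n\in\{79,83,89,94,95,101,119,131\}$ and $X=X_0(n)$, with $g$ and $w=w_d$ as in Table~\ref{tab:levels}. Let $R$ be the sum of the fixed points of $w$. As $X/w$ has genus $1$, the Riemann--Hurwitz formula shows that $R$ is a canonical divisor. In particular there are $2g-2$ fixed points.

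The fixed points are non-cuspidal and have CM by orders in $\Q(\sqrt{-d})$ \cite{Ogg74}. For $d=47,79,83,89,95,101,119,131$ this field has class number $5,5,3,12,8,14,10,5$. Hence
\begin{equation}\label{eq:disjoint}
\text{no elliptic curve over a quadratic field is isogenous to a curve occurring in }R.
\end{equation}

\begin{lem}\label{lem:fixed}
Let $Z=\dv h+B+wB$, for a non-zero function $h$ and a divisor $B$ on $X$, and suppose that $Z$ is disjoint from $R$. Then $f=h/(h\circ w)$ has divisor $Z-wZ$ and takes the value $1$ at every point of $R$.
\end{lem}

\begin{proof}
The first statement is clear. At a fixed point $x$, the involution acts as $-1$ on the tangent space, so $f(x)=(-1)^{\ord_xh}$. The coefficient of $x$ is zero in $Z$ and even in $B+wB$, so $\ord_xh$ is even.
\end{proof}

For a prime $\ell\nmid n$, let $\eta=T_\ell-\ell-1$, acting on divisors. It commutes with the Atkin--Lehner involutions. These permute the cusps transitively, because $n$ is squarefree. As $\eta(\infty)=0$, it follows that $\eta$ kills every cusp. The corresponding multiplicative operator on functions is
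\[
h^\eta(\tau)=h(\tau)^{-\ell-1}\,h(\ell\tau)\prod_{i=0}^{\ell-1}h\Bigl(\frac{\tau+i}{\ell}\Bigr),
\qquad \dv h^\eta=\eta(\dv h).
\]

\begin{lem}\label{lem:cusp}
For every non-zero function $h$ and every cusp $c$ we have $h^\eta(c)=(-1)^{(\ell-1)\ord_ch}$.
\end{lem}

\begin{proof}
The operator $h\mapsto h^\eta$ also commutes with the Atkin--Lehner involutions, so we may take $c=\infty$. If $h=aq^e+\cdots$, the three factors have leading terms $(aq^e)^{-\ell-1}$, $aq^{\ell e}$ and $(-1)^{(\ell-1)e}a^\ell q^e$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $P$ be a quadratic point on $X$. Suppose that $\eta D=\dv h+B+wB$, and that $f=h/(h\circ w)$ takes the value $1$ at $s$ cusps. If
\[
2g-2+s>4(\ell+1),
\]
then $P^\sigma=wP$.
\end{proposition}

\begin{proof}
By \eqref{eq:disjoint}, Lemma~\ref{lem:fixed} applies to $Z=\eta D$. So $f=1$ at $2g-2+s$ points, and
\[
\dv f=\bigl(T_\ell D+(\ell+1)wD\bigr)-\bigl(T_\ell wD+(\ell+1)D\bigr).
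\]
Thus $\deg f\le4(\ell+1)$. It follows that $f$ is constant and the two bracketed divisors are equal.

Suppose $D\neq wD$. These divisors are Galois orbits, so they are disjoint. Then $T_\ell D\geq(\ell+1)D$, with equality because the degrees agree. So if $\tau$ represents $P$, every $\ell^k\tau$ with $k\ge0$ represents a point of $D$. This is impossible, as $j(\ell^k\tau)\to\infty$. Hence $D=wD$. Finally $wP\ne P$ by \eqref{eq:disjoint}, so $wP=P^\sigma$.
\end{proof}

\section{Results for $n\in\{79,83,89,94,95,101,119,131\}$}

\begin{thm}\label{thm:B}
\begin{itemize}
\item[a)] For $n\in\{79,83,89,101,131\}$, every quadratic point $P$ on $X_0(n)$ satisfies $P^\sigma=w_nP$. In particular there are no exceptional points.
\item[b)] The curve $X_0(94)$ has no quadratic points.
\item[c)] The curve $X_0(95)$ has exactly one pair of conjugate quadratic points, and $X_0(119)$ has exactly two. They are defined over $\Q(\sqrt{-19})$ and have $j=-884736$.
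\end{itemize}
\end{thm}

\subsection{Quadratic points on $X_0(n)$ for $n\in\{83,89,101,131\}$}\label{sec:primes}

Let $n$ be any of the five primes. Apply Theorem~\ref{thm:mazur} to the class of $D-2(\infty)$, and note that $2(\infty)=\delta+(\infty)+w(\infty)$. We obtain an integer $k$, a function $u$ and a divisor $B$ with
\begin{equation}\label{eq:k}
D=k\delta+\dv u+B+wB.
\end{equation}
The two cusps do not occur in $D$, and they have the same coefficient in $B+wB$. So $\ord_0u-\ord_\infty u=2k$.

Take $\ell=2$ and $h=u^\eta$. Then $\eta D=\dv h+\eta B+w\eta B$, and $h(0)=h(\infty)=\pm1$ by Lemma~\ref{lem:cusp}. So we may take $s=2$ in Proposition~\ref{prop:main}, whose inequality becomes $2g>12$. This proves Theorem~\ref{thm:B} a) for $n\ne79$.

\subsection{Quadratic points on $X_0(79)$}\label{sec:79}

Here $g=6$ and $R$ consists of $10$ points. By Theorem~\ref{thm:mazur}, the integer $k$ in \eqref{eq:k} can be changed by any multiple of $13$. Since $wD=-D+(D+wD)$, replacing $P$ by $wP$ changes its sign. So we may assume $0\le k\le6$. Choose $(a,e)$ with $ak\equiv e\pmod{13}$ as follows.
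\[
\begin{array}{c|cccc}
k&0,1,2,3&4&5&6\\ \hline
(a,e)&(1,k)&(3,-1)&(2,-3)&(2,-1)
\end{array}
\]
Lemma~\ref{lem:fixed} applies to $Z=aD-e\delta$. It gives a function $f$ equal to $1$ on $R$, with
\[
\dv f=a(D-wD)-2e\delta,\qquad \deg f\le2a+2|e|.
\]
If $k\neq5$, then $\deg f\le8$, so $f$ is constant. Hence $D=wD$, and $P^\sigma=wP$ by \eqref{eq:disjoint}.

If $k=5$, then $f$ is non-constant and its divisor of zeros is at most $2D+6(\infty)$. As $f=1$ at ten points, its degree is exactly $10$ and $2D+6(\infty)\sim R$. But $R$ is canonical, so a non-zero regular differential vanishes to order $6=g$ at $\infty$. This contradicts Atkin's theorem that $\infty$ is not a Weierstrass point of $X_0(p)$ for any prime $p$; see \cite{Ogg78}. This completes the proof of Theorem~\ref{thm:B} a).

\subsection{Quadratic points on $X_0(n)$ for $n\in\{94,95,119\}$}\label{sec:rank0}

Take $\ell=3$. The group $J_0(n)(\Q)$ is finite by Theorem~\ref{thm:rank0}, so it injects into $J_0(n)(\F_3)$ \cite[Appendix]{Katz}. The divisor $\widetilde D$ is $\F_3$-rational, so the Eichler--Shimura congruence gives an equality of divisors
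\begin{equation}\label{eq:ES}
\widetilde{T_3D}=\operatorname{Frob}_*\widetilde D+\operatorname{Frob}^*\widetilde D=4\widetilde D.
\end{equation}
Hence $\eta D=\dv h$ for some $h\in\Q(X)$. For $n=94$ and $119$ we have $2g-2=20>16$, so $P^\sigma=wP$ by Proposition~\ref{prop:main}.

For $n=95$ we have $2g-2=16$, so we need one cusp at which $f=h/(h\circ w)$ equals $1$. Choose $M\geq1$ and a function $u$ with $\dv u=M(D-2(\infty))$. Then $h^M$ is a constant multiple of $u^\eta$, so $f(c)^M=1$ at each cusp $c$ by Lemma~\ref{lem:cusp}. As $f(c)$ is rational, $f(c)=\pm1$.

We find the sign modulo $3$. If $\widetilde D+w\widetilde D$ contained all four cusps, then $D$ would have the same reduction as a sum of two cusps, and so would be linearly equivalent to it. This is impossible, as $X_0(95)$ is not hyperelliptic \cite{Ogg74}. So some cusp $c$ reduces outside $\widetilde D+w\widetilde D$. Scale $h$ so that its divisor on the smooth model over $\Z_3$ does not contain the special fibre. By \eqref{eq:ES}, the reduction $\widetilde h$ is a non-zero constant, and the divisor of $h$ meets the special fibre only in $\widetilde D$. Thus $h(c)$ and $h(wc)$ are congruent $3$-adic units, and $f(c)=1$. Proposition~\ref{prop:main} again gives $P^\sigma=wP$.

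In all three cases, then, each pair of conjugate quadratic points is the fibre over a non-cuspidal rational point of $X/w$. By Table~\ref{tab:ell} there are at most $0$, $1$ and $2$ such pairs for $n=94$, $95$ and $119$ respectively.

These bounds are attained. Let $A/\Q$ have CM by the maximal order of $\Q(\sqrt{-19})$, so that $j(A)=-884736$. The primes $5,7,17$ split in this field and $19$ ramifies. So there are two ideals $\mathfrak n$ of norm $95$ and four of norm $119$. The points $(A,A[\mathfrak n])$ are defined over $\Q(\sqrt{-19})$, and they are distinct because $\operatorname{Aut}A=\{\pm1\}$. None is rational, since conjugation replaces $\mathfrak n$ by $\bar{\mathfrak n}\ne\mathfrak n$. This completes the proof of Theorem~\ref{thm:B}.\qed

\begin{remark}
At the composite levels we never use the structure of $J_0(n)(\Q)_{\rm tors}$. In particular the proof does not depend on the Generalized Ogg Conjecture, which is verified for some of these levels in \cite{NV} and of which a proof is given in the recent preprint \cite{NNWZZ}.
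\end{remark}

\section{Final results and tables}

Table~\ref{tab:final} collects Theorems~\ref{thm:A} and~\ref{thm:B}. It agrees with \cite[Sections 3 and 9]{NV}, where models of the curves and coordinates for the points of levels $95$ and $119$ can be found. The column CM gives the discriminant of the endomorphism ring.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$n$&$K$&$j$-invariant&CM\\
\hline\hline
$60,\ 94$&\multicolumn{3}{c|}{no quadratic points}\\
\hline
$62$&$\Q(\sqrt{-3})$&$0,\ 54000$&$-3,\ -12$\\
$69$&$\Q(\sqrt{-11})$&$-32768$&$-11$\\
$92$&$\Q(\sqrt{-7})$&$-3375,\ 16581375$&$-7,\ -28$\\
$95$ (one pair)&$\Q(\sqrt{-19})$&$-884736$&$-19$\\
$119$ (two pairs)&$\Q(\sqrt{-19})$&$-884736$&$-19$\\
\hline
$79,\ 83,\ 89,\ 101,\ 131$&\multicolumn{3}{c|}{only pullbacks of points of $X_0^+(n)(\Q)$}\\
\hline
\end{tabular}
\caption{The quadratic points at the twelve levels}\label{tab:final}
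\end{table}

\begin{thebibliography}{99}

\bibitem{AKMNOV} N.~Ad\v zaga, T.~Keller, P.~Michaud-Jacobs, F.~Najman, E.~Ozman and B.~Vukorepa, \emph{Computing quadratic points on modular curves $X_0(N)$}, Math. Comp. 93 (2024), 1371--1397.

\bibitem{Bars} F.~Bars, \emph{Bielliptic modular curves}, J. Number Theory 76 (1999), 154--165.

\bibitem{Box} J.~Box, \emph{Quadratic points on modular curves with infinite Mordell--Weil group}, Math. Comp. 90 (2021), 321--343.

\bibitem{BN} P.~Bruin and F.~Najman, \emph{Hyperelliptic modular curves $X_0(n)$ and isogenies of elliptic curves over quadratic fields}, LMS J. Comput. Math. 18 (2015), 578--602.

\bibitem{Cox} D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem{Cremona} J.~E.~Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{DL} H.~B.~Daniels and \'A.~Lozano-Robledo, \emph{On the number of isomorphism classes of CM elliptic curves defined over a number field}, J. Number Theory 157 (2015), 367--396.

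\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{DEHMZ} M.~Derickx, A.~Etropolski, M.~van Hoeij, J.~S.~Morrow and D.~Zureick-Brown, \emph{Sporadic cubic torsion}, Algebra Number Theory 15 (2021), 1837--1864.

\bibitem{DKSS} M.~Derickx, S.~Kamienny, W.~Stein and M.~Stoll, \emph{Torsion points on elliptic curves over number fields of small degree}, Algebra Number Theory 17 (2023), 267--308.

\bibitem{DN} M.~Derickx and F.~Najman, \emph{Classification of torsion of elliptic curves over quartic fields}, arXiv:2412.16016.

\bibitem{DS} M.~Derickx and M.~Stoll, \emph{Prime order torsion on elliptic curves over number fields. Part I: Asymptotics}, arXiv:2505.14109.

\bibitem{Gonzalez} J.~Gonz\'alez, \emph{Equations of bielliptic modular curves}, JP J. Algebra Number Theory Appl. 27 (2012), 45--60.

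\bibitem{Katz} N.~M.~Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. 62 (1981), 481--502.

\bibitem{Kenku} M.~A.~Kenku, \emph{On the modular curves $X_0(125)$, $X_1(25)$ and $X_1(49)$}, J. London Math. Soc. (2) 23 (1981), 415--427.

\bibitem{Mazur77} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{Mazur78} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978), 129--162.

\bibitem{Momose} F.~Momose, \emph{Rational points on the modular curves $X_0^+(N)$}, J. Math. Soc. Japan 39 (1987), 269--286.

\bibitem{NNWZZ} F.~Najman, P.~Nie, J.~Wei, W.~Zhu and K.~Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem{NN} F.~Najman and I.~Novak, \emph{Quadratic points on modular curves $X_0(N)$ for $N\le100$}, Res. Number Theory 12 (2026), Article 23; arXiv:2508.14480.

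\bibitem{NV} F.~Najman and B.~Vukorepa, \emph{Quadratic points on bielliptic modular curves}, Math. Comp. 92 (2023), 1791--1816.

\bibitem{Ogg74} A.~P.~Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France 102 (1974), 449--462.

\bibitem{Ogg78} A.~P.~Ogg, \emph{On the Weierstrass points of $X_0(N)$}, Illinois J. Math. 22 (1978), 31--35.

\bibitem{Orlic} P.~Orli\'c, \emph{Modular curves $X_0(N)$ with gonality $7$}, arXiv:2611.41508.

\bibitem{OS} E.~Ozman and S.~Siksek, \emph{Quadratic points on modular curves}, Math. Comp. 88 (2019), 2461--2484.

\bibitem{Serre} J.-P.~Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Math. 117, Springer, 1988.

\bibitem{Sutherland} A.~V.~Sutherland, \emph{Isogeny volcanoes}, ANTS X, Open Book Series 1 (2013), 507--530.

\end{thebibliography}
\end{document}
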